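\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{Stochastic integration in quasi-Banach spaces by conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Cioica-Licht, Cox and Veraar: in a
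quasi-Banach space with the decoupling property, every adapted
$\gamma$-radonifying integrand is integrable with respect to a cylindrical
Brownian motion, and a one-sided Burkholder--Davis--Gundy inequality holds for
all $0<p<\infty$. We apply decoupling only in $L^2$, after conditioning on the
event to be estimated. Extrapolation for tangent sequences, the
Kahane--Khintchine inequality and localization are then no longer needed. The
same argument gives Gaussian tails and a constant of the optimal order
$\sqrt p$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we simplify the construction of the It\^o integral in
quasi-Banach spaces due to Cioica-Licht, Cox and Veraar \cite{CCV}. After an
equivalent renorming, such a space $E$ is an \emph{$r$-Banach space} for some
$0<r\le1$, which means that the triangle inequality takes the form
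\begin{equation}\label{eq:triangle}
 \|x+y\|^r\le\|x\|^r+\|y\|^r,\qquad x,y\in E.
\end{equation}
The case $r<1$ includes Besov spaces with integrability exponent below one,
which govern the rates of adaptive approximation for stochastic partial
differential equations.

The main result of \cite{CCV} consists of Theorems~5.13 and~5.16 there. It
states that if $E$ has the decoupling property, then every adapted random
$\gamma$-radonifying operator $R\colon L^2(0,T;H)\to E$ has a continuous
integral process $R\cdot W_H$, and
\begin{equation}\label{eq:intro}
 \E\sup_{t\le T}\|R\cdot W_H(t)\|^p\le C_p^p\,\E\|R\|_\gamma^p,
 \qquad 0<p<\infty,
\end{equation}
with $C_p=O(p)$ as $p\to\infty$. We prove this in Theorem~\ref{thm:main}, with
$C_p=O(\sqrt p)$.

The difficulty is that the quasi-norm need not be convex, so that Doob's
inequality is unavailable. In \cite{CCV} the supremum is controlled by the
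extrapolation theorem of Cox and Veraar \cite[Theorem~4.1]{CV}, which rests on
a series of inequalities for tangent and conditionally independent sequences
\cite[Sections~2--4]{CV}. This gives a bound by an $L^p$-version of the
$\gamma$-norm, and the quasi-Banach Kahane--Khintchine inequality is needed to
return to $\|R\|_\gamma$. Integrands without moments then require a separate
localization argument \cite[Section~5.4]{CCV}.

Our starting point is the following observation. Condition on an event $A$ on
which the integral is large although $\|R\|_\gamma\le1$. Under the conditional
measure the integrand is bounded, so it need not be truncated. The driving
process becomes a new Brownian motion plus a drift of mean energy at most
$2\log(1/\P(A))$. The integral against the new Brownian motion is bounded in
$L^2$, because the decoupling constant does not depend on the probability
space. The integral against the drift is just the value of $R$ at one vector.
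Hence the drift must be large, and $\P(A)$ small. The resulting tail estimate
gives continuity in probability at once, and it gives \eqref{eq:intro} by the
usual good-$\lambda$ argument. No result of \cite{CCV} or \cite{CV} is used.
Beyond basic measure theory and Hilbert space theory, the only tool we quote
is L\'evy's characterization of Brownian motion in $\R^K$.

Several of the ideas involved have a long history. Integration by decoupling
goes back to Garling \cite{Gar} and McConnell \cite{McC}. Its formulation with
$\gamma$-norms, and the approximation of integrands by delayed averages, are
taken from van Neerven, Veraar and Weis \cite{NVW}, as they are in \cite{CCV}.
For Banach spaces, Cox and Geiss \cite{CG} derive one-sided estimates from
dyadic decoupling, and Bod\'o and Yaroslavtsev \cite{BY} characterize the UMD
property by polynomial tail estimates for tangent processes. The drift is that
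of F\"ollmer \cite{Fol}, and we construct it by the method of L\'eonard
\cite{Leo}. Proving concentration by conditioning on an event is Marton's idea
\cite{Mar}; see \cite{DGW,Leh} for the related use of drifts in transport
inequalities. The good-$\lambda$ method is due to Burkholder and Gundy, see
\cite{Bur}. It was applied to stochastic integrals in $2$-smooth Banach spaces
by Ondrej\'at \cite{Ond}, and Seidler \cite{Sei} obtained the order $\sqrt p$
in those spaces for the stronger norm of $L^2(0,T;\gamma(H,E))$. Our
contribution is the combination of conditioning with decoupling in
Proposition~\ref{prop:tail}. We are not aware of an earlier proof of
\eqref{eq:intro} with $C_p=O(\sqrt p)$, even for general UMD spaces.

Section~\ref{sec:prelim} contains the hypothesis on $E$ and the construction of
the drift. Section~\ref{sec:gamma} supplies the little we need about
$\gamma$-norms. We estimate elementary integrals in Section~\ref{sec:elem} and
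pass to general integrands in Section~\ref{sec:general}.

\smallskip
\noindent\textbf{Notation.}
Scalars are real, and $E$ is a separable $r$-Banach space with $0<r\le1$.
Hilbert space norms are written $|\cdot|$, and $f\otimes x$ is the operator
$g\mapsto\langle g,f\rangle x$. The variables $\gamma_1,\gamma_2,\dots$ are
independent standard Gaussians. Random variables are strongly measurable.
Numbered references to \cite{CCV} follow its arXiv version.

\section{Preliminaries}\label{sec:prelim}

\subsection{Spaces of random variables}
Let $F$ be an $r$-Banach space, for instance $E$ or $\cC([0,T];E)$ with the
supremum quasi-norm. For $0\le p<\infty$ the space $L^p(\Omega;F)$ is a
complete metric vector space, where $L^0$ carries the topology of convergence
in probability. Simple random variables are dense in it. Minkowski's
inequality in $L^{2/r}(\Omega)$ shows that the quasi-norm of $L^2(\Omega;F)$
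again satisfies \eqref{eq:triangle}.

\subsection{The decoupling property}
Let $(d_j)_{j=1}^J$ be $E$-valued and adapted to a filtration
$(\cG_j)_{j=0}^J$. A sequence $(e_j)_{j=1}^J$ is a \emph{decoupled tangent
sequence} of $(d_j)$ if its terms are conditionally independent given $\cG_J$,
and the law of $e_j$ given $\cG_J$ equals the law of $d_j$ given $\cG_{j-1}$.

\begin{definition}\label{def:dec}
The space $E$ has the \emph{decoupling property} if for each $0<p<\infty$
there is a constant $D_p\in(0,\infty)$ such that
\[
 \E\Big\|\sum_{j=1}^J d_j\Big\|^p\le D_p^p\,\E\Big\|\sum_{j=1}^J e_j\Big\|^p
\]
for all such pairs of $p$-integrable sequences, on all filtered probability
spaces.
\end{definition}

This is the hypothesis of \cite{CCV}. We only use the case $p=2$, and we write
$D:=D_2$.

\subsection{Conditioned Brownian motion}
Let $\F=(\cF_t)_{t\in[0,T]}$ be a filtration on $(\Omega,\cF,\P)$. An
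\emph{$\F$-Brownian motion} is a continuous adapted standard Brownian motion in
$\R^K$ whose increments after any time $t$ are independent of $\cF_t$. L\'evy's
characterization \cite[Theorem~IV.3.6]{RY} says that a continuous
$\R^K$-valued martingale $B$ with $B(0)=0$ and quadratic covariations
$[B^k,B^l](t)=\delta_{kl}t$ is a Brownian motion for the given filtration.

The next lemma is known and does not involve $E$. We include its proof,
following \cite{Leo}.

\begin{lemma}\label{lem:drift}
Let $W$ be an $\F$-Brownian motion in $\R^K$, let $s>0$, and let $A\in\cF$
satisfy $\P(A)\ge e^{-s^2/2}$. Put $\Q=\P(\,\cdot\mid A)$. There is a
predictable $\R^K$-valued process $u$ with
$\E_\Q\int_0^T|u(t)|^2\dd t\le s^2$ such that
$B=W-\int_0^{\cdot}u(t)\dd t$ is a Brownian motion under $\Q$, for the usual
$\Q$-augmentation of $\F$.
\end{lemma}

\begin{proof}
Consider step processes $\varphi=\sum_j\one_{(t_{j-1},t_j]}\xi_j$, where the
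$\xi_j$ are bounded, $\R^K$-valued and $\cF_{t_{j-1}}$-measurable. Put
\[
 I(\varphi)=\sum_j\langle\xi_j,W(t_j)-W(t_{j-1})\rangle,
 \qquad |\varphi|^2=\int_0^T|\varphi(t)|^2\dd t .
\]
Successive conditioning gives $\E\exp(I(\varphi)-\frac12|\varphi|^2)=1$. By
Jensen's inequality,
\[
 \E_\Q\big(I(\varphi)-\tfrac12|\varphi|^2\big)
 \le\log\E_\Q\exp\big(I(\varphi)-\tfrac12|\varphi|^2\big)
 \le\log\frac1{\P(A)}\le\frac{s^2}2 .
\]
Replacing $\varphi$ by $c\varphi$ and optimizing over $c\in\R$, we get
$|\E_\Q I(\varphi)|\le s(\E_\Q|\varphi|^2)^{1/2}$. The Riesz representation
theorem in the predictable subspace of $L^2(\Q\otimes\mathrm dt;\R^K)$
therefore gives a predictable $u$ of norm at most $s$ such that, for all
$\varphi$,
\[
 \E_\Q I(\varphi)=\E_\Q\int_0^T\langle\varphi(t),u(t)\rangle\dd t .
\]
The choice $\varphi=\one_{(t,t']}\one_G h$, with $G\in\cF_t$ and $h\in\R^K$,
shows that the continuous process $B$ is a $\Q$-martingale. Quadratic
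covariations are limits in probability of sums of products of increments. They
are unchanged by passing to $\Q\ll\P$ and by subtracting a continuous process
of finite variation. Thus $[B^k,B^l](t)=\delta_{kl}t$, and L\'evy's
characterization applies.
\end{proof}

\section{\texorpdfstring{$\gamma$}{Gamma}-norms and the ideal property}
\label{sec:gamma}

This section introduces the space in which the integrands take their values.
Its only lemma will be needed for approximation, and not for the estimates of
Section~\ref{sec:elem}.

\smallskip
\noindent\textbf{Notation.}
Here $\cH$ is a separable Hilbert space of infinite dimension.
\smallskip

For a linear map $R\colon\cH\to E$ put, as in \cite{CCV},
\begin{equation}\label{eq:gamma}
 \|R\|_\gamma=\sup\Big(\E\Big\|\sum_{i=1}^m\gamma_iRf_i\Big\|^2\Big)^{1/2},
\end{equation}
where $(f_i)_{i=1}^m$ ranges over the finite orthonormal systems in $\cH$. This
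quantity satisfies \eqref{eq:triangle}, it does not increase when $R$ is
restricted to a subspace, and
\begin{equation}\label{eq:basic}
 \|Rf\|\le\|R\|_\gamma|f|,\qquad \|f\otimes x\|_\gamma=|f|\,\|x\|.
\end{equation}
The space $\gamma(\cH,E)$ of \emph{$\gamma$-radonifying operators} consists of
the $\|\cdot\|_\gamma$-limits of finite rank operators, that is, of finite sums
of operators $f\otimes x$.

The right ideal property is proved in \cite[Lemma~3.3 and Theorem~3.7]{CCV} by
a dilation and a symmetrization inequality. If one dilates into the kernel of
$R$, the symmetrization and its constant disappear.

\begin{lemma}\label{lem:ideal}
If $R\in\gamma(\cH,E)$ and $V$ is a linear contraction on $\cH$, then
$\|RV\|_\gamma\le\|R\|_\gamma$.
\end{lemma}

\begin{proof}
Suppose first that $R$ has finite rank. Let $\Pi$ be the orthogonal projection
onto $(\ker R)^\perp$. Since $\ker R$ has infinite dimension, there is a linear
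isometry $\iota\colon\cH\to\ker R$. The two terms of
\[
 U=\Pi V+\iota\,(\mathrm{Id}-V^*\Pi V)^{1/2}
\]
have orthogonal ranges, so $U$ is an isometry. Also $RU=RV$. As $U$ maps
orthonormal systems to orthonormal systems, \eqref{eq:gamma} gives the claim.
For general $R$, approximate by finite rank operators and pass to the limit for
each fixed orthonormal system, using \eqref{eq:basic}.
\end{proof}

\section{Stochastic integration I: elementary integrands}\label{sec:elem}

We now prove a tail estimate for integrals of step processes and deduce the
moment estimates from it.

\smallskip
\noindent\textbf{Notation.}
From now on $E$ has the decoupling property, $H\ne\{0\}$ is a separable Hilbert
space, $0<T<\infty$ and $\cH=L^2(0,T;H)$. The filtration $\F$ satisfies the
usual conditions. The cylindrical Brownian motion $W_H\colon\cH\to L^2(\Omega)$
is a linear isometry with centered Gaussian values, such that $W_H(f)$ is
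$\cF_{t'}$-measurable and independent of $\cF_t$ whenever $f$ is supported in
$[t,t']$.

\begin{definition}\label{def:elem}
An \emph{adapted elementary process} is a process
\[
 \Phi(t)=\sum_{j=1}^J\sum_{k=1}^K\one_{(t_{j-1},t_j]}(t)\,h_k\otimes X_{jk},
\]
where $0=t_0<\dots<t_J=T$, the $h_k\in H$ are orthonormal, and each $X_{jk}$ is
a simple $\cF_{t_{j-1}}$-measurable $E$-valued random variable. Its operator
and its integral are
\begin{align}
 R_\Phi&=\sum_{j,k}(\one_{(t_{j-1},t_j]}h_k)\otimes X_{jk},\notag\\
 \Phi\cdot W_H(t)&=\sum_{j,k}
 \big(W^k(t\wedge t_j)-W^k(t\wedge t_{j-1})\big)X_{jk},\label{eq:integral}
\end{align}
where $W^k$ is the continuous version of $t\mapsto W_H(\one_{(0,t]}h_k)$.
\end{definition}

Both expressions are linear in $\Phi$ and, up to null sets, independent of its
representation. The process $W=(W^1,\dots,W^K)$ is an $\F$-Brownian motion. For
any Brownian motion $B$ in $\R^K$ we write $\Phi\cdot B$ for the sum
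\eqref{eq:integral} with $B$ in place of $W$.

Restricting $R_\Phi$ to $L^2(0,T;\operatorname{span}\{h_k\})$ does not increase
its $\gamma$-norm, so in the proofs of this section we may take $H=\R^K$. We
abbreviate
\[
 R=R_\Phi,\qquad M=\Phi\cdot W,\qquad
 M^*(t)=\sup_{t'\le t}\|M(t')\|,\qquad M^*=M^*(T).
\]
Each result below holds for every $T$, every filtered probability space and
every Brownian motion on it. We shall use this freedom twice.

\subsection{A tail estimate}
The hypothesis on $E$ enters only through the following lemma.

\begin{lemma}\label{lem:L2}
If $\tau$ is a stopping time with finitely many values in $[0,T]$, then
\[
 \E\|M(\tau)\|^2\le D^2\,\E\|R\|_\gamma^2 .
\]
\end{lemma}

\begin{proof}
Refine the partition $(t_j)$ so that it contains the values of $\tau$. Put
\[
 f_{jk}=\frac{\one_{(t_{j-1},t_j]}h_k}{\sqrt{t_j-t_{j-1}}},\qquad
 \gamma_{jk}=\frac{W^k(t_j)-W^k(t_{j-1})}{\sqrt{t_j-t_{j-1}}}.
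\]
Then $M(\tau)=\sum_jd_j$, where
$d_j=\one_{\{\tau>t_{j-1}\}}\sum_k\gamma_{jk}Rf_{jk}$. Define $e_j$ on a
product space $\Omega\times\Omega'$ by the same formula, with $(\gamma_{jk})$
replaced by a copy $(\gamma'_{jk})$ defined on $\Omega'$. The vectors
$\one_{\{\tau>t_{j-1}\}}Rf_{jk}$ are $\cF_{t_{j-1}}$-measurable, while
$(\gamma_{jk})_k$ is a standard Gaussian vector independent of
$\cF_{t_{j-1}}$. Hence $(e_j)$ is a decoupled tangent sequence of $(d_j)$ for
$\cG_j=\cF_{t_j}\otimes\{\emptyset,\Omega'\}$. For fixed $\omega\in\Omega$, the
sum $\sum_je_j(\omega,\cdot)$ is one of the Gaussian sums in the definition of
$\|R(\omega)\|_\gamma$, since the $f_{jk}$ are orthonormal. The claim follows
from Definition~\ref{def:dec} and Fubini's theorem.
\end{proof}

The next proposition is the central step. For $s>0$ put
\[
 a_s=(D^r+s^r)^{1/r}.
\]

\begin{proposition}\label{prop:tail}
For all $s,\delta>0$,
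\begin{equation}\label{eq:tail}
 \P\big(M^*>a_s\delta,\ \|R\|_\gamma\le\delta\big)\le e^{-s^2/2}.
\end{equation}
\end{proposition}

\begin{proof}
Since $M$ is continuous, it suffices to prove this bound for the event
\[
 A=\Big\{\max_{t\in S}\|M(t)\|>a_s\delta,\ \|R\|_\gamma\le\delta\Big\},
\]
where $S\subseteq[0,T]$ is finite. Let $\tau$ be the first $t\in S$ with
$\|M(t)\|>a_s\delta$, and let $\tau=T$ if there is none. Suppose that
$\P(A)>e^{-s^2/2}$, and take $\Q$, $u$ and $B$ from Lemma~\ref{lem:drift}.
Substituting $W=B+\int_0^\cdot u\dd t$ into the finite sum
\eqref{eq:integral} gives
\[
 M(\tau)=\Phi\cdot B(\tau)+R(\one_{(0,\tau]}u)\qquad\Q\text{-a.s.}
\]
Under $\Q$ we have $\|R\|_\gamma\le\delta$ almost surely. In $L^2(\Q;E)$, the
first term on the right therefore has quasi-norm at most $D\delta$, by
Lemma~\ref{lem:L2} applied to $\Q$ and $B$. The second has quasi-norm at most
$s\delta$, by \eqref{eq:basic}. But $\|M(\tau)\|>a_s\delta$ holds $\Q$-almost
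surely, so
\[
 (a_s\delta)^r<\|M(\tau)\|_{L^2(\Q;E)}^r
 \le(D\delta)^r+(s\delta)^r=(a_s\delta)^r,
\]
a contradiction.
\end{proof}

\subsection{The one-sided Burkholder--Davis--Gundy inequality}
To obtain moments, we apply the tail estimate just after $\|M\|$ has crossed a
given level. For $0<p<\infty$ put
\begin{equation}\label{eq:Cp}
 s_p=\sqrt{2\log(2\cdot3^{p/r})},\qquad
 C_p=2^{1/p}\,3^{1/r}\,(D^r+s_p^r)^{1/r}.
\end{equation}

\begin{proposition}\label{prop:BDG}
For all $0<p<\infty$ we have $\E(M^*)^p\le C_p^p\,\E\|R\|_\gamma^p$.
\end{proposition}

\begin{proof}
Let $s=s_p$, and fix $\lambda>0$ and $n\ge1$. With $\theta_j=jT/n$, the events
\[
 A_j=\{M^*(\theta_{j-1})\le\lambda<M^*(\theta_j)\}\in\cF_{\theta_j},
 \qquad 1\le j\le n,
\]
partition $\{M^*>\lambda\}$. Put
$Z_j=\sup_{\theta_j\le t\le T}\|M(t)-M(\theta_j)\|$. We claim that
\begin{equation}\label{eq:restart}
 \P\big(A_j\cap\{Z_j>\lambda,\ a_s\|R\|_\gamma\le\lambda\}\big)
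 \le e^{-s^2/2}\,\P(A_j).
\end{equation}
This is trivial if $j=n$ or $\P(A_j)=0$. Otherwise
$W(\theta_j+\cdot)-W(\theta_j)$ is a Brownian motion under
$\P(\,\cdot\mid A_j)$ for the shifted filtration. The integral of
$\Phi(\theta_j+\cdot)$ against it is $M(\theta_j+\cdot)-M(\theta_j)$. Up to
translation, the operator of this integrand is the restriction of $R$ to
$L^2(\theta_j,T;H)$, so its $\gamma$-norm is at most $\|R\|_\gamma$. Thus
\eqref{eq:restart} follows from \eqref{eq:tail} with $\delta=\lambda/a_s$.

Let $\Delta_n=\sup_{|t-t'|\le T/n}\|M(t)-M(t')\|$. On $A_j$ we have
$(M^*)^r\le\lambda^r+\Delta_n^r+Z_j^r$. On this event, therefore,
$M^*>3^{1/r}\lambda$ forces $Z_j>\lambda$ or $\Delta_n>\lambda$. Sum
\eqref{eq:restart} over $j$ and let $n\to\infty$. Since $\Delta_n\to0$ almost
surely, we obtain
\[
 \P(M^*>3^{1/r}\lambda)
 \le e^{-s^2/2}\,\P(M^*>\lambda)+\P(a_s\|R\|_\gamma>\lambda).
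\]
Integrate against $p\lambda^{p-1}\dd\lambda$ and note that
$e^{-s^2/2}=\frac12\,3^{-p/r}$. This gives
\[
 3^{-p/r}\,\E(M^*)^p\le\tfrac12\,3^{-p/r}\,\E(M^*)^p
 +a_s^p\,\E\|R\|_\gamma^p .
\]
By \eqref{eq:integral}, $M^*$ is at most a constant multiple of
$\sup_{t\le T}|W(t)|$. Hence $\E(M^*)^p<\infty$, and we may rearrange.
\end{proof}

\section{Stochastic integration II: general integrands}\label{sec:general}

It remains to extend the integral by density. The cases $p=0$ and $p>0$ are
treated together.

\subsection{Approximation of adapted integrands}

\begin{definition}
For $0\le p<\infty$, the space $L^p_\F(\Omega;\gamma(\cH,E))$ consists of those
$R\in L^p(\Omega;\gamma(\cH,E))$ for which $Rf$ is $\cF_t$-measurable whenever
$t\in[0,T]$ and $f\in\cH$ is supported in $[0,t]$.
\end{definition}

This space contains every $R_\Phi$. We approximate its elements by the delayed
averages of \cite{NVW,CCV}, letting a single operator perform the delay and the
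averaging.

\begin{lemma}\label{lem:dense}
For $0\le p<\infty$, the operators $R_\Phi$ of adapted elementary processes are
dense in $L^p_\F(\Omega;\gamma(\cH,E))$.
\end{lemma}

\begin{proof}
Let $(h_k)$ be an orthonormal basis of $H$. For $n\ge2$ put $\theta_j=jT/n$,
$f_{jk}=(n/T)^{1/2}\one_{(\theta_{j-1},\theta_j]}h_k$ and
\[
 V_n=\sum_{j=2}^n\ \sum_{k\le n\wedge\dim H}f_{jk}\otimes f_{j-1,k}.
\]
This is a contraction on $\cH$. Let $g=\psi h_k$ with $\psi\in\cC([0,T])$, and
let $n\ge k$. Then $V_n^*g$ vanishes on the first interval of the grid, and on
every other interval it equals the mean of $g$ over the preceding one. Hence
$V_n^*g\to g$. By linearity and density this holds for all $g\in\cH$.

Since $(g\otimes x)V_n=(V_n^*g)\otimes x$, it follows from \eqref{eq:basic}
that $\|R_0V_n-R_0\|_\gamma\to0$ for every finite rank operator $R_0$. For
$R\in\gamma(\cH,E)$, Lemma~\ref{lem:ideal} gives
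\[
 \|RV_n-R\|_\gamma^r\le2\|R-R_0\|_\gamma^r+\|R_0V_n-R_0\|_\gamma^r .
\]
So $\|RV_n-R\|_\gamma$ tends to zero and, taking $R_0=0$, is at most
$2^{1/r}\|R\|_\gamma$.

Now let $R\in L^p_\F(\Omega;\gamma(\cH,E))$. By the above,
\[
 RV_n=\sum_{j,k}f_{jk}\otimes Rf_{j-1,k}\longrightarrow R
\]
pointwise on $\Omega$, and hence in $L^p(\Omega;\gamma(\cH,E))$, by dominated
convergence if $p>0$. Each coefficient $Rf_{j-1,k}$ belongs to
$L^p(\Omega,\cF_{\theta_{j-1}};E)$. Replace these finitely many coefficients by
simple $\cF_{\theta_{j-1}}$-measurable approximations. The result is the
operator of an adapted elementary process, and by \eqref{eq:basic} it can be
made arbitrarily close to $RV_n$.
\end{proof}

\subsection{The integral in \texorpdfstring{$L^p$}{Lp} and in probability}
For $p>0$ the following theorem contains \cite[Theorem~5.13]{CCV}, and for
$p=0$ it contains \cite[Theorem~5.16]{CCV}.

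\begin{theorem}\label{thm:main}
Let $E$ be a separable $r$-Banach space with the decoupling property, let
$0\le p<\infty$, and let $R\in L^p_\F(\Omega;\gamma(L^2(0,T;H),E))$. There is a
continuous adapted $E$-valued process $R\cdot W_H$, unique up to
indistinguishability, such that
\[
 \Phi_n\cdot W_H\to R\cdot W_H\quad\text{in }L^p(\Omega;\cC([0,T];E))
\]
whenever the $\Phi_n$ are adapted elementary processes with $R_{\Phi_n}\to R$
in $L^p(\Omega;\gamma(\cH,E))$. This process is linear in $R$ and does not
depend on $p$. For all $s,\delta>0$,
\begin{equation}\label{eq:maintail}
 \P\Big(\sup_{t\le T}\|R\cdot W_H(t)\|>(D^r+s^r)^{1/r}\delta,\
 \|R\|_\gamma\le\delta\Big)\le e^{-s^2/2}.
\end{equation}
If $p>0$, then
\begin{equation}\label{eq:mainBDG}
 \E\sup_{t\le T}\|R\cdot W_H(t)\|^p\le C_p^p\,\E\|R\|_\gamma^p,
\end{equation}
with $C_p$ given by \eqref{eq:Cp}. In particular, $C_p\le c_r(D+\sqrt p)$ for
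$p\ge1$, where $c_r$ depends only on $r$.
\end{theorem}

\begin{proof}
The linear map $R_\Phi\mapsto\Phi\cdot W_H$ is continuous from the topology of
$L^p(\Omega;\gamma(\cH,E))$ to that of $L^p(\Omega;\cC([0,T];E))$. For $p>0$
this is Proposition~\ref{prop:BDG}. For $p=0$ it follows from
Proposition~\ref{prop:tail}, which gives
\[
 \P\Big(\sup_{t\le T}\|\Phi\cdot W_H(t)\|>\varepsilon\Big)
 \le e^{-s^2/2}+\P\big(\|R_\Phi\|_\gamma>\varepsilon/a_s\big)
\]
for all $\varepsilon,s>0$. The target space is complete, so by
Lemma~\ref{lem:dense} the map has a unique continuous linear extension to
$L^p_\F(\Omega;\gamma(\cH,E))$, and \eqref{eq:mainBDG} passes to the limit. All
these extensions agree with the one for $p=0$, since convergence in $L^p$
implies convergence in probability.

Passing to a subsequence, choose $\Phi_n$ such that, almost surely,
$R_{\Phi_n}\to R$ and $\Phi_n\cdot W_H\to R\cdot W_H$ uniformly. As $\F$ is
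complete, $R\cdot W_H$ is adapted. For $\delta'>\delta$, Fatou's lemma and
\eqref{eq:tail} for $\Phi_n$ and $\delta'$ yield
\[
 \P\Big(\sup_{t\le T}\|R\cdot W_H(t)\|>a_s\delta',\
 \|R\|_\gamma\le\delta\Big)\le e^{-s^2/2}.
\]
Letting $\delta'\downarrow\delta$ proves \eqref{eq:maintail}.
\end{proof}

\begin{remark}\label{rem:sharp}
The order $\sqrt p$ is optimal in every $E\ne\{0\}$. For unit vectors $h\in H$
and $x\in E$, the constant integrand $h\otimes x$ shows that any constant in
\eqref{eq:mainBDG} is at least $(\E|\gamma_1|^p)^{1/p}$, which is of order
$\sqrt p$.
\end{remark}

\begin{remark}
The constant in \cite[Theorem~5.13]{CCV} is described as a constant
$C_{E,p}=O(p)$ for which the discrete maximal decoupling inequality of
\cite[Proposition~5.8]{CCV} holds. That inequality remains true when its
constant is increased, so $\max\{C_{E,p},C_p\}$ is again a constant of this
kind. Theorem~\ref{thm:main} therefore gives the statement in that form too.
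One cannot insist on the least constant of the discrete inequality. For
$E=\R$ it is bounded for $p\ge2$, by Hitczenko's theorem \cite{Hit} and Doob's
inequality, whereas the constant in \eqref{eq:mainBDG} must grow by
Remark~\ref{rem:sharp}.
\end{remark}

\end{document}
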